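# The advection–selection equation in any dimension: selection of invariant sets, ties and rare mutations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the long-time behaviour of $\partial_t n+\nabla\cdot(fn)=(r-\int n)\,n$ in any dimension, for every dissipative vector field $f$ satisfying Axiom A and strong transversality. Saddles, limit cycles and chaotic sets are allowed, and no genericity is required of the growth rate $r$. Each basic set of $f$ has a fitness, given by a topological pressure. The population concentrates on the unstable manifolds of the sets that end the longest heteroclinic chains of maximal fitness. Only frequencies shared by a whole chain can survive. When the fittest set is unique, we show that the same set is selected under small mutations, uniformly in time, and we identify the zero-diffusion limit of the steady state.

## 1. Introduction and results

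Consider a population with density $n(t,x)$, whose members change phenotype according to $\dot x=f(x)$ and reproduce at rate $r(x)$:

$$\partial_t n+\nabla\cdot(fn)=(r-\rho(t))\,n,\qquad \rho(t)=\int n(t,x)\,dx,\qquad n(0)=n^0. \tag{1}$$

Let $X_t$ be the flow of $f$, and write $|\nu|$ for the total variation of a measure $\nu$. The solution is

$$n(t)=\frac{L_tn^0}{1+\int_0^t|L_sn^0|\,ds},\qquad L_t\nu=(X_t)_*\Big(e^{\int_0^t r\circ X_s\,ds}\,\nu\Big). \tag{2}$$

### 1.1 Previous results

Guilberteau, Pouchol and Pouradier Duteil [GPP] treated dimension one, with hyperbolic equilibria and no ties between the leading growth rates. In higher dimension they proved convergence when $f$ has a single, globally stable equilibrium. Their open problems include ties, higher dimensions (limit cycles, chaos, and possible singular limits near saddles) and mutations.

Much is known about $L_t$ near a *single* basic set. The role of pressure goes back to Bowen and Ruelle [BR]. The leading spectral data are described by Gouëzel and Liverani [GL] for maps, and by Humbert [Hu] for transitive Anosov flows. For $C^\infty$ flows, resolvents of transport operators have been continued meromorphically near a basic set [DG], for linearizable Morse–Smale flows [DR2], and for Axiom A flows with strong transversality [Me]. Such continuations do not by themselves give asymptotics in time. Expansions in time are known for unweighted, linearizable Morse–Smale gradient flows [DR1].

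With a small diffusion, Kifer [K] identified the limit of the principal *eigenvalue* as a pressure. Related zero-noise limits are obtained in [K], [HK] and, for maps, [BC]. These limits are measures on the basic set itself, whereas the population spreads along its unstable manifold.

To my knowledge, Theorems A and B below are new, apart from the special cases just listed and Kifer's eigenvalue limit.

### 1.2 Setting

Let $f\in C^2$ and $r\in C^1$, with $r>0$. Let $Q\subset\mathbb R^d$ be compact, with $X_t(Q)\subset Q^\circ$ for $t>0$, and put $\mathcal A=\bigcap_{t\ge0}X_t(Q)$.

A *basic set* is either a hyperbolic equilibrium, or a compact, locally maximal, transitive hyperbolic set without equilibria. We assume:

**(H1)** The chain recurrent set in $Q$ is a finite disjoint union of basic sets $\Lambda_i$.

**(H2)** $E^u(x)+E^{cs}(x)=\mathbb R^d$ for every $x\in\mathcal A$.

Here $E^u(x)$ is the tangent space of the strong unstable manifold $W^{uu}(x)$, and $E^{cs}(x)$ is that of the weak stable manifold through $x$. These are Axiom A and strong transversality, the classical conditions for structural stability. They hold for all Morse–Smale fields, hence for generic dissipative planar or gradient fields.

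Let $W^s_i\subset Q^\circ$ and $W^u_i\subset\mathcal A$ be the stable and unstable sets of $\Lambda_i$. Write $i\succ j$ if $i\neq j$ and $W^u_i\cap W^s_j\ne\emptyset$.

**Fitness.** For a subspace $E$ with orthogonal projection $\mathrm{pr}_E$, put
$$\varphi(x,E)=r(x)-\operatorname{tr}(\mathrm{pr}_E\,Df(x)|_E),\qquad \varphi(x)=\varphi(x,E^u(x)).$$
The fitness of $\Lambda_i$ is the pressure
$$P_i=\max_\mu\Big(h_\mu(X_1)+\int\varphi\,d\mu\Big),$$
where $\mu$ ranges over the flow-invariant probability measures on $\Lambda_i$. At an equilibrium, $P_i$ is $r$ minus the sum of the unstable eigenvalues.

**Phase.** By [B], a basic set is of one of two kinds.

- It is *aperiodic*: an equilibrium, or topologically mixing. We put $\mathbb T_i=\{0\}$ and $\Gamma_i=\{0\}$.
- It is *periodic*: a suspension of a mixing homeomorphism with constant roof $T_i$, for example a closed orbit. We put $\mathbb T_i=\mathbb R/T_i\mathbb Z$ and $\Gamma_i=(2\pi/T_i)\mathbb Z$.

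In both cases there is a continuous phase $\theta:\Lambda_i\to\mathbb T_i$ with $\theta(X_tx)=\theta(x)+t$. It extends to $W_i^s$ and $W_i^u$, constant on strong stable and strong unstable manifolds respectively.

**Initial data.** Let $0\le n^0\in C_c(Q^\circ)$ be nonzero, and let $I$ be the set of indices $i$ such that $W_i^s$ meets $\{n^0>0\}$. We assume that no other $W^s_i$ meets $\operatorname{supp}n^0$.

This holds if $n^0$ is positive somewhere on each basic set. For any $n^0$, it holds for $(n^0-c)_+$ for all but finitely many $c>0$. When it fails, the answer can depend on the order of vanishing of $n^0$ [GPP].

Put $\lambda=\max_{i\in I}P_i$. A *critical chain* is a chain $i_1\succ\dots\succ i_k$ in $I$, with all fitnesses equal to $\lambda$, of the greatest possible length $k$. Let $J$ be the set of last elements of critical chains. Every $j\in J$ is *dominant*, meaning that $P_l<P_j$ for all $l\prec j$.

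### 1.3 Main theorems

Convergence of measures is weak convergence, metrized by the bounded-Lipschitz norm.

**Theorem A.** *Assume (H1) and (H2).*

*(i) For each dominant $j$ there is a continuous family of nonzero finite measures $\sigma_\theta$, $\theta\in\mathbb T_j$, independent of $n^0$, with $L_t\sigma_\theta=e^{P_jt}\sigma_{\theta+t}$. Each $\sigma_\theta$ is a superposition of continuous densities on strong unstable manifolds of phase $\theta$ in $W^u_j$. Their average $\bar\sigma_j$ is a probability measure with support $\overline{W^u_j}$.*

*(ii) There are nonzero finite positive measures $\alpha_j$ on $\mathbb T_j$, for $j\in J$, such that*
$$L_tn^0=t^{k-1}e^{\lambda t}\big(\nu(t)+o(1)\big),\qquad \nu(t)=\sum_{j\in J}\int\sigma_{\theta+t}\,d\alpha_j(\theta).$$
*The solution of (1) satisfies*
$$n(t)-\frac{\nu(t)}{\int_0^\infty e^{-\lambda s}|\nu(t-s)|\,ds}\longrightarrow0 .$$

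*(iii) The Fourier coefficient of $\alpha_j$ at $\omega$ vanishes unless $\omega\in\Gamma_{i_1}\cap\dots\cap\Gamma_{i_k}$ for some critical chain ending at $j$. In particular, suppose that every critical chain contains an aperiodic set or two sets with incommensurable periods. Then*
$$\rho(t)\to\lambda,\qquad n(t)\to\lambda\sum_{j\in J}c_j\bar\sigma_j,\qquad c_j>0,\quad\sum_j c_j=1 .$$

Now add mutations:
$$\partial_tn_\varepsilon+\nabla\cdot(fn_\varepsilon)=\varepsilon\Delta n_\varepsilon+(r-\rho_\varepsilon)n_\varepsilon\ \text{ in }Q^\circ,\qquad n_\varepsilon|_{\partial Q}=0,\qquad \rho_\varepsilon=\int n_\varepsilon. \tag{3}$$

**Theorem B.** *Assume (H1) and (H2), with $f$ and $r$ smooth. Let $Q^\circ$ be a smooth connected domain with $f$ pointing strictly inward. Suppose that $\lambda=\max_iP_i$ is attained at a single index $j$. Let $n_\varepsilon(0)=n^0\in C^1_c(Q^\circ)$ be nonnegative, and positive on $\mathcal A$. Let $\mathcal S$ be the set of probability measures $\int\sigma_\theta\,d\alpha(\theta)$, where $\alpha$ is a positive measure on $\mathbb T_j$.*

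*As $\varepsilon\to0$ and $t\to\infty$, with no relation between them,*
$$\operatorname{dist}\big(n_\varepsilon(t)/\rho_\varepsilon(t),\,\mathcal S\big)\to0 .$$
*If $\Lambda_j$ is aperiodic, then $n_\varepsilon(t)\to\lambda\bar\sigma_j$ in this joint limit. In both the periodic and the aperiodic case, the positive steady state of (3) converges to $\lambda\bar\sigma_j$ as $\varepsilon\to0$.*

The maximizer is unique for an open dense set of $r$. Non-hyperbolic recurrence, orbits escaping to infinity, and ties in the presence of mutations are not treated here.

### 1.4 Examples

**The equality case of [GPP].** In dimension one, let a source $x_u$ and an adjacent sink $x_s$ satisfy $r(x_u)-f'(x_u)=r(x_s)$. Suppose that $n^0(x_u)>0$ and that all other fitnesses are smaller. Then $k=2$ and $n(t)\to r(x_s)\delta_{x_s}$.

**Toggle switches.** Consider a planar system with hyperbolic equilibria and with $\partial_2f_1,\partial_1f_2<0$ on a trapping rectangle. Bounded half-orbits converge to equilibria [Hi]. The unstable direction of a saddle lies in the invariant cone $\{v_1v_2<0\}$, and its stable direction lies in $\{v_1v_2>0\}$. So there are no saddle connections, and (H1) and (H2) hold.

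Suppose there are two sinks $a,b$, joined to one saddle $s$ with unstable eigenvalue $\beta$, and that $n^0$ is positive somewhere on the separatrix. If $r(s)-\beta>\max(r(a),r(b))$, the limit is carried by the unstable curve of $s$. By (10) below, its density with respect to arc length is proportional to
$$\exp\int_0^\infty\big(\varphi(X_{-t}z)-\varphi(s)\big)\,dt .$$
This is the singular, non-atomic limit anticipated in [GPP]. Otherwise the limit is carried by the fitter sink, or by both sinks if $r(a)=r(b)$.

**Transversality cannot be dropped.** On $[-2,2]\times[-3,3]$ take
$$\dot x=x-x^3,\qquad \dot y=(2x^2-1)y-y^3,$$
with $r=2$ for $|y|\le\frac12$ and $r=1$ for $|y|\ge1$. Then (H1) holds and every $P_i$ equals $1$.

If $|x(0)|\le e^{-t/2}$, then $|x(s)|\le\min(1,e^{s-t/2})$. Hence $\int_0^s(2x^2-1)\le1$ and $|y(s)|\le e|y(0)|$ for $s\le t$. If $n^0(0,0)>0$, this gives $|L_tn^0|\ge ce^{-t/2}e^{2t}$. The growth rate is therefore at least $3/2$, which exceeds every fitness.

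### 1.5 Sources of the ideas

Averaging over unstable discs goes back to Pesin and Sinai [PS], and the thickening argument in Lemma 3 goes back to Margulis. The exponent $k-1$ is the analogue of Rothblum's index theorem for reducible matrices [R]. Lemma 1 is a weighted version of Mañé's dual description of transversality [Ma].

## 2. Preliminaries

We use standard hyperbolic theory [S, FH], including the following consequences of (H1) and (H2). A *lower set* is a set of indices that contains every $j\prec i$ whenever it contains $i$.

- **(F1)** The sets $W_i^s$ partition $Q^\circ$, the sets $W^u_i$ partition $\mathcal A$, and $W^s_i\cap W^u_i=\Lambda_i$. Each point of $W_i^s$ lies on the strong stable manifold $W^{ss}(y)$ of some $y\in\Lambda_i$, and similarly for $W^u_i$.
- **(F2)** The relation $\succ$ is a strict partial order, and $i\succ j$ implies $W_i^s\subset\overline{W^s_j}$. For a lower set $I$, the set $V_I=\bigcup_{i\in I}W_i^s$ is open.
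- **(F3)** Given a neighbourhood of $\Lambda_i$, points of $W^s_i$ close enough to $\Lambda_i$ never leave it in forward time.

Let $\mathbb G$ be the closure of $\{(t,\dots,t):t\in\mathbb R\}$ in $\prod_i\mathbb T_i$. We change the unit of time so that $F=X_1$ satisfies the cone estimates of §3.2 and the integers are equidistributed in $\mathbb G$. Every sufficiently large unit outside a countable set works.

Fix $\kappa>0$ smaller than all the hyperbolic expansion rates. Along an orbit $x_l=F^lx_0$, put $A_l=DF(x_l)$ and consider sequences satisfying
$$\xi_{l-1}=e^{-\kappa}A_l^{T}\xi_l. \tag{4}$$
If $Y_{l+1}=A_lY_l$, then $e^{-\kappa l}\xi_{l-1}\cdot Y_l$ is independent of $l$. Vectors in $E^{cs}$ have bounded forward images. The quotient $\mathbb R^d/E^{cs}$ is expanded forward, and $E^u$ is contracted backward, at rates above $\kappa$. It follows that:

- $\xi_{-1}\perp E^{cs}(x_0)$ if and only if $\xi_l$ is bounded as $l\to+\infty$. In that case $\xi_l\to0$.
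- If $x_0\in\mathcal A$ and $\xi_l$ is bounded as $l\to-\infty$, then $\xi_{-1}\perp E^u(x_0)$.

By (H2), equation (4) has no nonzero bounded solution over a full orbit in $Q$.

More generally, let $F_{-m},\dots,F_{-1}$ be maps that are $\eta$-close to $F$ in $C^1(Q)$. Let $x_{-m}\in Q$, $x_{l+1}=F_l(x_l)$ and $A_l=DF_l(x_l)$. Define $B:(\mathbb R^d)^{m+1}\to(\mathbb R^d)^m$ by
$$(Bw)_l=w_{l+1}-e^{-\kappa}A_lw_l\qquad(-m\le l<0).$$
Its adjoint is $(B^*\xi)_l=\xi_{l-1}-e^{-\kappa}A_l^T\xi_l$ for $-m\le l\le0$, with the convention $\xi_{-m-1}=\xi_0=0$.

**Lemma 1.** *For small $\eta$, we have $\|\xi\|\le C\|B^*\xi\|$ in both the $\ell^\infty$ and $\ell^2$ norms. The constant $C$ is independent of $m$, of the maps and of the orbit.*

*Proof.* If the $\ell^\infty$ bound fails, there are examples with $\eta\to0$, $\|\xi\|_\infty=1$ and $\|B^*\xi\|_\infty\to0$. Recentre each at an index where $|\xi_l|=1$, and pass to a limit. This gives a nonzero bounded solution of (4) along an $F$-orbit in $Q$, indexed by an interval of integers. If the interval has an endpoint, the solution vanishes there, and hence everywhere. Otherwise it contradicts (H2).

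Now apply the $\ell^\infty$ bound to $\xi'_l=e^{-a|l-b|}\xi_l$. The commutator term is at most $(e^a-1)\|\xi'\|_\infty$, which can be absorbed for small $a>0$. Thus $|\xi_b|\le C\max_le^{-a|l-b|}|(B^*\xi)_l|$. Square and sum over $b$. ∎

**Corollary 2.** *The condition $\operatorname{range}M+E^{cs}(x)=\mathbb R^d$ is open in the pair $(x,M)$, where $x\in Q^\circ$ and $M$ is a linear map into $\mathbb R^d$.*

*Proof.* Let $\xi_{-1}\perp E^{cs}(x_0)$ and solve (4) forward. Apply Lemma 1, with shifted indices, to $(\xi_0,\dots,\xi_{m-1})$, and let $m\to\infty$. This gives $\sup_{l\ge0}|\xi_l|\le C|\xi_{-1}|$. The bound passes to limits, so $\{(x,\xi):\xi\perp E^{cs}(x)\}$ is closed. The claim follows by compactness of the unit sphere. ∎

### Patches

A *patch* is a pair $p=(\gamma,\psi)$. Here $\gamma:\Omega\to Q^\circ$ is a $C^{1,1}_{\rm loc}$ map on an open subset of some Euclidean space, and $0\le\psi\in C_c(\Omega)$. We also write $p$ for the measure $\gamma_*(\psi\,dv)$. The operator $L_t$ maps patches to patches.

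- The patch is *admissible* if $\operatorname{range}D\gamma(v)+E^{cs}(\gamma(v))=\mathbb R^d$ for all $v\in\Omega$.
- It is *in* a set $V$ if $\gamma(\Omega)\subset V$. It *meets* $V$ if $\gamma(\{\psi>0\})$ does.
- We write $p_n\to p$ if $\gamma_n\to\gamma$ in $C^1_{\rm loc}$ with locally bounded $C^{1,1}$ norms, and $\psi_n\to\psi$ uniformly with supports in a fixed compact subset of $\Omega$.

## 3. The neighbourhood of one basic set

Fix $\Lambda=\Lambda_i$, drop the index $i$, and let $u=\dim E^u$ on $\Lambda$. Let $I=\{j:j\preceq i\}$ and $I'=I\setminus\{i\}$. By (F2), $W^s=V_I\setminus V_{I'}$ is closed in $V_I$.

### 3.1 Transverse measures

A *transversal* is an embedded $u$-dimensional $C^1$ submanifold $D\subset V_I$ that is transverse to $E^{cs}$ along $D\cap W^s$. Put
$$J_t^D(x)=\exp\int_0^t\big(\varphi(X_sx,DX_s\,T_xD)-P\big)\,ds .$$
Then $e^{-Pt}L_t(\psi\,\mathrm{vol}_D)$ has density $(\psi J^D_t)\circ X_{-t}$ on $X_tD$.

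Let $\mu$ be the equilibrium state of the Hölder function $\varphi|_\Lambda$. It has full support. Let $\mu_\theta$ be its conditional measure on phase $\theta$, so that $(X_t)_*\mu_\theta=\mu_{\theta+t}$. We use two known results. Both are trivial for an equilibrium.

**(T1) Mixing** [BR, FH]. For $g\in L^1(\mu)$ and $G\in C(\Lambda)$,
$$\int g(x)\,\big[G(X_tx)-\mu_{\theta(x)+t}(G)\big]\,d\mu(x)\to0\qquad(t\to\infty).$$
This is mixing of the flow in the aperiodic case, and mixing of the base map in the periodic case.

**(T2) Product structure** [Ha; C, §3]. Each $D=W^{uu}(y)$, $y\in\Lambda$, carries a locally finite measure $\ell_D$ with support $D\cap\Lambda$. These measures satisfy
$$d\ell_{X_tD}(X_tx)=J_t^D(x)^{-1}\,d\ell_D(x). \tag{5}$$
If $h$ is a local weak stable holonomy from $D$ to $D'$, with $h(y)\in W^{ss}(X_{\tau(y)}y)$, then
$$d\ell_{D'}(h(y))=\lim_{t\to\infty}\frac{J^{D'}_t(h(y))}{J^D_{t+\tau(y)}(y)}\;d\ell_D(y). \tag{6}$$
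Locally, $\mu$ is equivalent to the product of $\ell_D$ with a fully supported measure on a local weak stable set in $\Lambda$.

**Lemma 3.** *Every transversal $D$ carries a measure $\ell_D$ with support $D\cap W^s$, and (5) holds for these measures. Suppose that patches $\psi_n\mathrm{vol}_{D_n}\to\psi\,\mathrm{vol}_D$ are parametrized by embeddings onto transversals. Then $\psi_n\ell_{D_n}\to\psi\ell_D$. Moreover, for $t_n\to\infty$ and $G\in C(Q)$,*
$$\int\psi_n\,G\circ X_{t_n}\,d\ell_{D_n}-\int\psi(x)\,\mu_{\theta(x)+t_n}(G)\,d\ell_D(x)\to0. \tag{7}$$

*Proof.* By (F3) and the local product structure, $D\cap W^s$ is locally the image of a piece of $W^{uu}(y_0)\cap\Lambda$ under a weak stable holonomy $h$. Define $\ell_D$ there by (6). The two orbits and their tangent planes approach each other exponentially, so the limit is uniform, continuous and positive.

Two choices of $h$ differ, after flowing forward, by a local holonomy between unstable leaves. By (T2), the definition is therefore consistent and satisfies (5). The holonomy, the shift $\tau$ and the limit in (6) depend continuously on $D$ in the $C^1$ topology. This gives the first convergence.

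For (7), use a partition of unity and pull back to an unstable leaf, with leaf measure $\ell$. The pulled-back densities and the shifts converge uniformly. So it suffices to show that
$$\int c(y)\big[G(X_{t+\tau(y)}y)-\mu_{\theta(y)+\tau(y)+t}(G)\big]\,d\ell(y)\to0$$
for a fixed bounded, compactly supported $c$. Approximating $\tau$ by a step function, we may take $\tau$ constant.

Using (T2), spread the mass at each $y$ over a small piece of its weak stable set. The resulting measure is absolutely continuous with respect to $\mu$, so (T1) applies to it. The error tends to zero with the size of the pieces, uniformly in $t\ge0$. ∎

### 3.2 The mass that stays near $\Lambda$

Choose a neighbourhood $U\subset V_I$ of $\Lambda$ with a narrow unstable cone field. A *disc* is an embedded $u$-dimensional $C^{1,1}_{\rm loc}$ submanifold of $U$ tangent to the cones. For small $U$, the following hold.

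- All discs are admissible, by Corollary 2.
- $F$ maps discs in $U\cap F^{-1}U$ to discs, and expands them by a factor of at least $2$.
- $F$ turns a curvature bound $c$ into $c/2+C_0/4$, for a constant $C_0$.
- A point whose forward (respectively backward) $F$-orbit stays in $U$ lies in $W^s$ (respectively $W^u$).

The curvature estimate is the usual one. It holds for a large unit of time because $DX_t$ is bounded on $E^{cs}$ and expands $E^u$.

Now make three choices, in order.

1. Take $\delta$ so small that the $10\delta$-neighbourhood of $\Lambda$ lies in $U\cap F^{-1}U$, and that intrinsic $4\delta$-balls in discs of curvature at most $C_0$ are nearly flat graphs.
2. Take a continuous $\chi:Q\to[0,1]$, equal to $1$ near $\Lambda$ and supported within $\delta$ of $\Lambda$. Make the support so small that, in such a disc, every complete $\delta/2$-ball centred in $\operatorname{supp}\chi$ meets $W^s$. This is possible because local weak stable manifolds have uniform size.
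3. By (F3), take a neighbourhood $U_0\subset\{\chi=1\}$ of $\Lambda$ such that forward orbits of $U_0\cap W^s$ stay in a compact subset of the interior of $\{\chi=1\}$.

A *disc patch* is a patch $\psi\,\mathrm{vol}_D$ parametrized by an embedding onto a disc $D\subset U_0$. We split one step of the evolution into the mass that is kept and the mass that exits:
$$L_1=K+E,\qquad K=\chi L_1,\qquad E=(1-\chi)L_1 .$$

**Lemma 4.** *There are patches $q_y$ in $W^{uu}(y)$, depending continuously on $y\in\Lambda$, with the following properties.*

*(a) Let $p_n\to p=\psi\,\mathrm{vol}_D$ be disc patches. For large $m$ and $n$ there are patches $p_{n,m,x}$ with*
$$e^{-Pm}K^mp_n=\int p_{n,m,x}\,d\ell_{D_n}(x), \tag{8}$$
*where $x$ ranges over $W^s\cap\gamma_n(S)$ for a fixed compact set $S\subset\Omega$. If $m_n\to\infty$, $x_n\to x$ and $F^{m_n}x_n\to y$, then $p_{n,m_n,x_n}\to\psi(x)q_y$.*

*(b) If $\chi(F^{-l}z)>0$ for all $l\ge0$, then some $q_y$ has positive density at $z$.*

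*Proof.* Let $S$ be a compact neighbourhood of the supports in parameter space. Suppose that $x\in\gamma_n(S)$ and that its first $m$ iterates lie in $\operatorname{supp}\chi$. The second condition is automatic if $x\in W^s$. For large $m$, the $4\delta$-ball about $F^mx$ in $F^mD_n$ is then a complete disc of curvature at most $C_0$, and $F^{-l}$ contracts it by $2^{-l}$ for $l\le m$.

Using the intrinsic distance on $F^mD_n$, put
$$H(z,y)=(\delta-\operatorname{dist}(z,y))_+,\qquad N(z)=\int H(z,y)\,d\ell_{F^mD_n}(y).$$
By the choice of $\chi$, we have $N>0$ on the support of $K^mp_n$. Let $p_{n,m,x}$ have the following density at $z=F^mx'$:
$$\psi_n(x')\,\frac{J_m(x')}{J_m(x)}\,\frac{H(z,F^mx)}{N(z)}\prod_{l=0}^{m-1}\chi(F^{-l}z). \tag{9}$$
Here $J_m=J_m^{D_n}$, and the density is $0$ where $\chi(z)=0$. By (5),
$$N(z)=\int H(z,F^mx)\,J_m(x)^{-1}\,d\ell_{D_n}(x).$$
Only points $x$ within $2^{-m}\delta$ of $x'$ contribute to this integral. This proves (8).

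Now take a sequence as in (a). The $4\delta$-balls are graphs of bounded curvature, so they form a precompact family in $C^1$. Any limit passes through $y$, has dimension $u$, and is contracted exponentially in backward time. It is therefore the corresponding ball in $W^{uu}(y)$.

Parametrize the balls as graphs over $E^u(y)$. The factors in (9) then converge uniformly, for the following reasons.

- The first factor tends to $\psi(x)$.
- Curvatures are bounded along the whole past, and $\varphi(\cdot,\cdot)$ is Lipschitz. So the $l$-th backward step contributes $O(2^{-l})$ to $\log(J_m(x')/J_m(x))$, and each such contribution converges.
- The function $N$ converges by Lemma 3. Its limit is positive on the part of the closed $\delta$-ball that lies in $\operatorname{supp}\chi$.
- By the choice of $U_0$, we have $\chi(F^{-l}z)=1$ for all $l$ beyond a fixed bound.

The limit is $\psi(x)q_y$, where $q_y$ has density
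$$\frac{H(z,y)}{N(z)}\;\exp\Big(\int_0^\infty\big(\varphi(X_{-s}z)-\varphi(X_{-s}y)\big)\,ds\Big)\prod_{l\ge0}\chi(F^{-l}z), \tag{10}$$
with $H$ and $N$ computed in $W^{uu}(y)$. The same estimates give continuity in $y$.

In (b), the point $z$ lies in $W^u$. Its $\delta/2$-ball in $W^{uu}(z)$ contains a point $y\in W^s\cap W^u=\Lambda$. For this $y$, (10) is positive at $z$. ∎

Put $\sigma^0_\theta=\int q_y\,d\mu_\theta(y)$ and $a(p)=\theta_*(\psi\ell_D)$. Note that $a(p)\ne0$ exactly when $p$ meets $W^s$.

Test (8) against a continuous function $g$, and apply (7) to a continuous extension of $y\mapsto q_y(g)$. This gives
$$e^{-Pm_n}K^{m_n}p_n-\int\sigma^0_{\theta+m_n}\,da(p)(\theta)\to0\qquad(m_n\to\infty). \tag{11}$$

## 4. Proof of Theorem A

Let $\mathbb T$ be the disjoint union of the $\mathbb T_j$ over dominant $j$. For a positive measure $\alpha$ on $\mathbb T$, let $R_t\alpha$ be its translate by $t$, and put $\sigma[\alpha]=\int\sigma_\theta\,d\alpha$. For any nonempty lower set $I$, define $\lambda$, $k$ and critical chains as in §1.2.

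**Proposition 5.** *The measures $\sigma_\theta$ of Theorem A(i) exist for all dominant $j\in I$. Every admissible patch $p$ in $V_I$ has an amplitude $\alpha(p)$, a finite positive measure on $\mathbb T$, with these properties.*

*(a) If $p_n\to p$ and $t_n\to\infty$, then*
$$t_n^{1-k}e^{-\lambda t_n}L_{t_n}p_n-\sigma[R_{t_n}\alpha(p)]\to0 .$$

*(b) $\alpha(p)(\mathbb T_j)>0$ if and only if $p$ meets $W^s_{i_1}$ for some critical chain $i_1\succ\dots\succ i_k=j$.*

*(c) The Fourier coefficients of $\alpha(p)$ obey the restriction in Theorem A(iii).*

We first record what (a) implies for any class of patches on which it is known. The $\sigma_\theta$ are carried by disjoint phase fibres, and their masses are bounded above and below. Hence $\alpha\mapsto\sigma[\alpha]$ is a homeomorphism onto a closed cone.

Taking times that tend to $0$ in $\mathbb G$ shows that $\alpha(p)$ is determined by the measure $p$. If $p_n\to p$ within the class, take such times $t_n$, so large that the error in (a) for the fixed patch $p_n$ is below $1/n$. This shows that $\alpha$ is continuous. Consequently (a) holds uniformly on compact families of patches.

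*Proof.* We use induction on the number of elements of $I$.

**Step 1: reduction to disc patches.** Suppose that $I$ has several maximal elements. Then $V_I$ is covered by the open sets $V_{\{j\preceq i\}}$, $i\in I$, and the induction hypothesis applies to each. Split $p$ and the $p_n$ by a common partition of unity in parameter space. Pieces whose pair $(\lambda,k)$ is lexicographically smaller contribute zero. The amplitudes of the other pieces add. This gives (a)–(c).

So let $I=\{j\preceq i\}$, and use the notation of §3. Let $\lambda',k',\alpha'$ refer to $I'$. Pieces of $p$ lying in $V_{I'}$ are handled by induction, in the same way.

Suppose that $\gamma(v_0)\in W^s$. Choose a $u$-dimensional parameter subspace whose image under $D\gamma(v_0)$ is complementary to $E^{cs}$. For large $s$, the map $X_s\circ\gamma$ embeds all nearby small slices parallel to this subspace as discs in $U_0$. The same holds for $\gamma_n$ when $n$ is large.

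By Fubini's theorem, the image under $L_s$ of this piece of $p$ is an integral over a compact family of disc patches. Properties (a)–(c) pass to such integrals, by uniformity and by continuity of the amplitude. We undo the time shift by applying $e^{-\lambda s}R_{-s}$ to the amplitude. It therefore suffices to treat disc patches $p_n\to p$.

**Step 2: decomposition by exit time.** We have
$$L_tp_n=L_{t-\lfloor t\rfloor}K^{\lfloor t\rfloor}p_n+\sum_{m=0}^{\lfloor t\rfloor-1}L_{t-m-1}EK^mp_n. \tag{12}$$
By (11), the first term has mass $O(e^{Pt})$.

By the choice of $U_0$, the support of $EK^mp$ avoids $W^s$. The support of $Eq_y$ also avoids $W^s$, since $W^u\cap W^s=\Lambda$. After restricting their domains, these are admissible patches in $V_{I'}$.

If $I'$ is empty, the sum in (12) vanishes. Otherwise, for large $n$ and all $m,s\ge0$,
$$|L_sEK^mp_n|\le Ce^{Pm}(1+s)^{k'-1}e^{\lambda's}. \tag{13}$$
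To see this, take a sequence along which (13) fails with $C\to\infty$ and $n\to\infty$. If $m$ is bounded, pass to a constant $m$ and use $EK^mp_n\to EK^mp$. If $m\to\infty$, use (8): every sequence $Ep_{n,m,x}$ has a subsequence converging to a multiple of some $Eq_y$. In both cases the induction hypothesis gives a contradiction. Likewise $|L_sEq_y|\le C(1+s)^{k'-1}e^{\lambda's}$, uniformly in $y$.

**Step 3: the case $P>\lambda'$, or $I'$ empty.** Here $i$ is dominant and $(\lambda,k)=(P,1)$.

Apply (11) to a small piece of a strong unstable manifold of phase $\theta$, at times $m_n$ and $m_n+1$, where $m_n\to0$ in $\mathbb G$. This gives $K\sigma_\theta^0=e^P\sigma^0_{\theta+1}$. The measures $\sigma_\theta^M=e^{-PM}L_M\sigma^0_{\theta-M}$ therefore satisfy
$$\sigma^{M+1}_\theta-\sigma^M_\theta=e^{-P(M+1)}L_ME\sigma^0_{\theta-M-1}\ge0 .$$
The masses on the right are summable, uniformly in $\theta$. So $\sigma^M_\theta$ increases to a finite measure $\sigma_\theta$, continuous in $\theta$. It is a superposition of continuous densities on strong unstable manifolds of phase $\theta$.

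Let $t>M$ be an integer. By (12) and (13), the mass of $e^{-Pt}(L_t-L_MK^{t-M})p_n$ tends to zero as $M\to\infty$, uniformly in $t$ and large $n$. Together with (11), this proves (a) at integer times, with $\alpha(p)=a(p)$.

Now let $p$ be a small piece of a strong unstable manifold, and let $s\in[0,1]$. By (5), $a(L_sp)=e^{Ps}R_sa(p)$. Comparing the integer-time asymptotics of $p$ and $L_sp$ gives $L_s\sigma_\theta=e^{Ps}\sigma_{\theta+s}$. This extends (a) to real times, for every disc patch. Properties (b) and (c) are immediate.

By Lemma 4(b) and the full support of $\mu$, the support of the average of the $\sigma_\theta$ contains a local unstable set of $\Lambda$. This support is invariant, so it equals $\overline{W^u}$. Finally, rescale the family by a constant so that its average has mass one, and rescale the amplitudes inversely.

**Step 4: the case $P<\lambda'$.** The critical chains of $I$ are those of $I'$. By (13), dominated convergence applies to (12). It gives (a) with
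$$\alpha(p)=\sum_{m\ge0}e^{-\lambda'(m+1)}R_{-m-1}\,\alpha'(EK^mp).$$
For $l\in I'$, every $F$-orbit in $W^s_l$ leaves $\{\chi=1\}$. Hence $p$ meets $W^s_l$ if and only if some $EK^mp$ does. Properties (b) and (c) follow by induction.

**Step 5: the case $P=\lambda'$.** Now $k=k'+1$. A critical chain of $I$ consists of $i$ followed by a critical chain of $I'$.

Define a continuous measure-valued function on $\mathbb G$ by
$$b(m)=e^{-P}R_{-m-1}\iint\alpha'(Eq_y)\,d\mu_{\theta+m}(y)\,da(p)(\theta).$$
Write $s=t-m-1$. We claim that, as $n,m,s\to\infty$,
$$s^{1-k'}e^{-Pt}L_sEK^mp_n-\sigma[R_tb(m)]\to0. \tag{14}$$
Pass to a subsequence along which $s$ converges to some $g\in\mathbb G$. By Lemma 4 and the induction hypothesis,
$$s^{1-k'}e^{-Ps}L_sEp_{n,m,x_n}\to\psi(x)\,\sigma[R_g\alpha'(Eq_y)]$$
whenever $x_n\to x$ and $F^mx_n\to y$. The limit is continuous in $y$. So (8) and (7) give (14), exactly as they gave (11).

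Divide (12) by $t^{k'}e^{Pt}$. The first term tends to zero. By (13), the terms with $m\le M$ or $s\le M$ contribute $O(M/t)$. The remaining terms are described by (14).

Let $\bar b$ be the Haar average of $b$ over $\mathbb G$. Equidistribution and summation by parts give
$$t^{-k'}\sum_{m<\lfloor t\rfloor}(t-m-1)^{k'-1}b(m)\to\bar b/k' .$$
Thus (a) holds with $\alpha(p)=\bar b/k'$.

For (b), we compute
$$\bar b(\mathbb T_j)=e^{-P}|a(p)|\int\alpha'(Eq_y)(\mathbb T_j)\,d\mu(y).$$
The integrand is continuous and $\mu$ has full support. So it suffices to show that, for each $l\prec i$, some $Eq_y$ meets $W_l^s$. An orbit in $W_i^u\cap W_l^s$ contains a point $z$ with $\chi(Fz)<1$ and $\chi(F^{-m}z)=1$ for all $m\ge0$. Lemma 4(b) provides the required $y$.

For (c), the Fourier coefficient of $b(t)|_{\mathbb T_j}$ at $\omega$ is $e^{\pm \mathrm{i}\omega t}$ times a continuous function of $t\in\mathbb T_i$. Its mean vanishes unless $\omega\in\Gamma_i$. The coefficient also vanishes unless $\omega$ is allowed for $I'$. This completes the induction. ∎

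*End of the proof of Theorem A.* By (F2), the set $I$ of §1.2 is a lower set. The pair $(\mathrm{id},n^0)$ is an admissible patch in $V_I$, and it meets $W_i^s$ for every $i\in I$. Proposition 5 gives (i), the expansion of $L_tn^0$ and the restriction on frequencies.

Since $r>0$, we have $\lambda>0$. The formula for $n(t)$ then follows from (2) by dominated convergence. If only the frequency $0$ is allowed, each $\alpha_j$ is a multiple of Haar measure, so $\nu$ is constant. This gives the last assertion. ∎

## 5. Proof of Theorem B

We show that every joint limit of the normalized population is nearly a superposition of admissible patches. Proposition 5 then prevents it from drifting away from $\mathcal S$.

### 5.1 Moving the end of an orbit

**Lemma 6.** *Let $F_{-m},\dots,F_{-1}$ be smooth maps that are $\eta$-close to $F$ in $C^3(Q)$, with $\eta$ small. Regard $x_{-m}=x$ and $x_{l+1}=F_l(x_l)$ as functions of $x\in Q$. There are vector fields $Y^v$ on $Q$, linear in $v\in\mathbb R^d$, with the following properties. All constants are independent of $m$ and of the maps.*

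*(a) $|Dx_l\,Y^v|\le e^{\kappa l}|v|$ for $-m\le l\le0$, and $|\operatorname{div}Y^v|\le C|v|$.*

*(b) Let $\Psi^v$ be the time-one map of $Y^v$. If $\operatorname{dist}(x,\partial Q)>e^{-\kappa m}$, then $\gamma_x(v)=x_0(\Psi^vx)$ has $C^2$ norm at most $C$ on $\{|v|\le1\}$.*

*(c) Every $C^1$ limit $\gamma$ of such maps, along $m\to\infty$ and $\eta\to0$, satisfies $\operatorname{range}D\gamma(0)+E^{cs}(\gamma(0))=\mathbb R^d$.*

*Proof.* For any $\mathbf x=(x_{-m},\dots,x_0)\in Q^{m+1}$, whether or not it is an orbit, define $B$ as in §2 with $A_l=DF_l(x_l)$. This operator is onto. Let
$$\Pi=\mathrm{Id}-B^*(BB^*)^{-1}B$$
be the orthogonal projection onto $\ker B$. Let $\iota v=(0,\dots,0,v)$, and put
$$\tilde Y_l(\mathbf x)=e^{\kappa l}(\Pi\iota v)_l .$$
Then $|\tilde Y_l|\le e^{\kappa l}|v|$ and $\tilde Y_{l+1}=A_l\tilde Y_l$. So the vector field $\tilde Y$ preserves each of the defects $x_{l+1}-F_l(x_l)$. Let $Y^v(x)$ be $\tilde Y_{-m}$ evaluated on the orbit of $x$.

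At orbits, Lemma 1 gives $\|(BB^*)^{-1}\|\le C$. Hence, at orbits, the first two derivatives of $\Pi$ are uniformly bounded. Here we use the supremum norm for increments of $\mathbf x$, and the $\ell^2$ operator norm for $\Pi$.

The change of variables from $\mathbf x$ to $x_{-m}$ and the defects has Jacobian $1$. In the new variables, $\tilde Y$ has only an $x_{-m}$ component. Therefore
$$|\operatorname{div}Y^v|=\Big|\sum_l\operatorname{div}_{x_l}\tilde Y_l\Big|\le C|v|\sum_{l\le0}e^{\kappa l}.$$
This proves (a).

The flow of $\tilde Y$ preserves the set of orbits. The derivative bounds, and Gronwall's lemma in the supremum norm, give (b).

For (c), note that $z=\gamma(0)$ lies in $\mathcal A$ and that $D\gamma_x(0)=\iota^*\Pi\iota$. Let $v$ be orthogonal to both $\operatorname{range}D\gamma(0)$ and $E^{cs}(z)$. Along the sequence,
$$\|\Pi\iota v\|_2^2=v\cdot D\gamma_x(0)v\to0 .$$
So $\iota v=B^*\xi+o(1)$, where $\xi=(BB^*)^{-1}B\iota v$ is bounded. In the limit we obtain a bounded backward solution of (4) with $\xi_{-1}=v$. Thus $v\perp E^u(z)$, and (H2) gives $v=0$. ∎

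Let $\mathcal K$ be the set of limits in (c). It is compact in $C^1$ and bounded in $C^{1,1}$. By Corollary 2, its members are all admissible on some ball $\{|v|<2\delta_0\}$.

For $0<\delta\le\delta_0$, fix a continuous probability density $\psi_\delta$ supported in $\{|v|\le\delta\}$. Let $\mathcal U$ be the set of probability measures $\pi$ with the following property: for every such $\delta$, there is a probability measure $\Theta$ on $\mathcal K$ with
$$e^{-C_1\delta}\pi\le\int\gamma_*(\psi_\delta\,dv)\,d\Theta(\gamma)\le e^{C_1\delta}\pi. \tag{15}$$
The constant $C_1$ is fixed in the proof of Lemma 8.

**Lemma 7.** *There is $\beta_0>0$ such that $\operatorname{dist}(L_t\pi/|L_t\pi|,\mathcal S)\to0$ as $t\to\infty$, uniformly over $\pi\in\mathcal U$ with $\operatorname{dist}(\pi,\mathcal S)\le\beta_0$.*

*Proof.* Apply Proposition 5, with $I$ the set of all indices, to the compact family of patches in (15). Here $k=1$. Taking $\delta=\delta_0$ gives numbers $0\le a_\pi\le C$ such that
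$$C^{-1}a_\pi-o(1)\le|e^{-\lambda t}L_t\pi|\le Ca_\pi+o(1), \tag{16}$$
uniformly on $\mathcal U$. In particular these masses are bounded.

For each $\delta$, (15) now shows that $e^{-\lambda t}L_t\pi$ is within $C\delta+o(1)$ of the cone spanned by $\mathcal S$. Its distance to this cone therefore tends to zero uniformly on $\mathcal U$.

It remains to bound the mass from below. On $\mathcal S$ we have $|e^{-\lambda t}L_t\pi|\ge c_0>0$ for all $t$. Fix a large $t$. By continuity, this mass is at least $c_0/2$ on some $\beta_0$-neighbourhood of $\mathcal S$. By (16), $a_\pi$ is bounded below on that neighbourhood. Applying (16) again bounds the mass below for all large $t$. ∎

### 5.2 Joint limits lie in $\mathcal U$

Let $u_\varepsilon$ solve (3) with the term $\rho_\varepsilon$ removed. Put $Z(t)=|u_\varepsilon(t)|$ and
$$\pi_{\varepsilon,t}=u_\varepsilon(t)/Z(t)=n_\varepsilon(t)/\rho_\varepsilon(t).$$
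Modify $f$ and $r$ away from $Q$ so that they and their derivatives are bounded. By the Feynman–Kac formula, $u_\varepsilon$ is the expected transport of $n^0$ by
$$dX^\varepsilon=f(X^\varepsilon)\,dt+\sqrt{2\varepsilon}\,dW,$$
with weight $\exp\int r(X^\varepsilon)$ and with killing on $\partial Q$.

Call the noise *good* if $\sqrt{2\varepsilon}\,W$ oscillates by at most $\varepsilon^{1/8}$ on each unit interval considered. This fails with probability at most $Ce^{-c\varepsilon^{-3/4}}$ per interval. For good noise, the time-one maps converge to $F$ in $C^3(Q)$, uniformly as $\varepsilon\to0$.

Choose a compact set $Q_1\subset Q^\circ$ whose interior contains $F(Q)$ and the forward orbit of $\operatorname{supp}n^0$. Choose $\zeta\in C_c^\infty(Q^\circ)$ with $0\le\zeta\le1$ and $\zeta=1$ on $Q_1$. For small $\varepsilon$ and good noise, paths starting in $\operatorname{supp}\zeta$ are not killed, and paths starting in $Q$ are in $Q_1$ at time $1$. Induction over unit intervals gives, for all $t,s\ge0$,
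$$\pi_{\varepsilon,t}(Q\setminus Q_1)\le Ce^{-c\varepsilon^{-3/4}},\qquad e^{-C(1+s)}\le \frac{Z(t+s)}{Z(t)}\le e^{Cs}. \tag{17}$$
It follows that, as $\varepsilon\to0$,
$$\pi_{\varepsilon,t_\varepsilon}\to\pi\quad\Longrightarrow\quad \frac{u_\varepsilon(t_\varepsilon+s)}{Z(t_\varepsilon)}\to L_s\pi,\ \text{ uniformly for bounded }s\ge0. \tag{18}$$

**Lemma 8.** *Every limit of $\pi_{\varepsilon,t}$, as $\varepsilon\to0$ and $t\to\infty$ through the integers, belongs to $\mathcal U$.*

*Proof.* Put $m=\min(t,\lfloor\varepsilon^{-1/2}\rfloor)$, $s=t-m$ and $h=\zeta u_\varepsilon(s)$. With $S(x)=\int_0^mr(X^\varepsilon_\tau x)\,d\tau$, define
$$\mathcal Lg=\mathbb E\big[\mathbf 1_{\rm good}\,(X^\varepsilon_m)_*(e^Sg\,dx)\big].$$
By (17),
$$|u_\varepsilon(t)-\mathcal Lh|\le Cm\,e^{Cm-c\varepsilon^{-3/4}}Z(t)=o(Z(t)).$$
We claim that
$$e^{-\kappa m}\,\big|\mathcal L(|\nabla h|)\big|=o(Z(t)). \tag{19}$$

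Suppose first that $s=0$, so that $h=n^0$. Since $n^0>0$ on $\mathcal A$, there is an integer $m_1$ with $F^{m_1}(Q)\subset\{n^0>0\}$. In $m_1$ steps, good noise transports $|\nabla n^0|$ to a density bounded by $Cn^0$. So $|\mathcal L(|\nabla h|)|\le CZ(t-m_1)\le C'Z(t)$. This gives (19), because $m\to\infty$.

Suppose next that $s\ge1$, so that $m=\lfloor\varepsilon^{-1/2}\rfloor$. In the variables $(t/\varepsilon,x/\varepsilon)$, the equation for $u_\varepsilon$ has unit diffusion and uniformly bounded smooth coefficients. The interior gradient estimate and the parabolic Harnack inequality give
$$u_\varepsilon(s,x)+\varepsilon|\nabla u_\varepsilon(s,x)|\le Cu_\varepsilon(s+\varepsilon,x)\qquad(x\in\operatorname{supp}\zeta).$$
Hence $|\mathcal L(|\nabla h|)|\le C\varepsilon^{-1}Z(t+\varepsilon)$. This gives (19), because $e^{-\kappa m}/\varepsilon\to0$.

Now fix a good noise path and apply Lemma 6 to its time-one maps. Part (a) gives
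$$|Y^v|\le e^{-\kappa m}|v|,\qquad |\operatorname{div}Y^v|+|Y^v\cdot\nabla S|\le C_1|v|$$
for a constant $C_1$. So $\Psi^v$ changes the measure $e^Sdx$ by a factor between $e^{-C_1|v|}$ and $e^{C_1|v|}$. Integrating along the flow of $Y^v$ also gives, for $|v|\le1$,
$$\int|h\circ(\Psi^v)^{-1}-h|\,e^Sdx\le Ce^{-\kappa m}\int|\nabla h|\,e^Sdx .$$
Up to an error of this size in total variation, $\Psi^v_*(he^Sdx)$ therefore lies between $e^{-C_1|v|}he^Sdx$ and $e^{C_1|v|}he^Sdx$.

Push this comparison forward by $X^\varepsilon_m$, average over $v$ with density $\psi_\delta$, average over good noise, and divide by $|\mathcal Lh|$. By (19), we obtain (15) for $\pi_{\varepsilon,t}$ up to an error $o(1)$ in total variation. The measure $\Theta$ is the law of $\gamma_x$ when the noise and $x$ are weighted by $\mathbf 1_{\rm good}\,he^S$.

By Lemma 6(b), these laws are tight in $C^1$. Their limits are carried by $\mathcal K$. Passing to the limit proves (15). ∎

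### 5.3 Conclusion

Fix $0<\beta\le\beta_0$. By Theorem A, there is $t_0$ such that $L_tn^0/|L_tn^0|$ is within $\beta/2$ of $\mathcal S$ for all $t\ge t_0$. We claim that, for small $\varepsilon$,
$$\operatorname{dist}(\pi_{\varepsilon,t},\mathcal S)<\beta\quad\text{for all }t\ge t_0 .$$

Suppose not. Along a sequence $\varepsilon\to0$, let $t_\varepsilon\ge t_0$ be the first time at which this fails. By (18), applied at time $0$, we have $t_\varepsilon\to\infty$. Choose $T\ge1$ so large that the distance in Lemma 7 is below $\beta/2$ at all times $\ge T$.

Along a subsequence, $\pi_{\varepsilon,\lfloor t_\varepsilon-T\rfloor}$ converges to some $\pi$ with $\operatorname{dist}(\pi,\mathcal S)\le\beta$. By Lemma 8, $\pi\in\mathcal U$. By (18), a further subsequence of $\pi_{\varepsilon,t_\varepsilon}$ converges to $L_\tau\pi/|L_\tau\pi|$ for some $\tau\in[T,T+1]$. This limit is within $\beta/2$ of $\mathcal S$, which is a contradiction. The first assertion of Theorem B follows.

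If $\Lambda_j$ is aperiodic, then $\mathcal S=\{\bar\sigma_j\}$. By (18), $Z(t+s)/Z(t)\to e^{\lambda s}$ in the joint limit, uniformly for $s\in[0,1]$. Together with (17), this gives $Z(t-s)/Z(t)\le Ce^{-\lambda s/2}$ for small $\varepsilon$ and $0\le s\le t$. By dominated convergence,
$$\frac1{\rho_\varepsilon(t)}=\frac1{Z(t)}+\int_0^t\frac{Z(t-s)}{Z(t)}\,ds\to\frac1\lambda .$$
Hence $n_\varepsilon(t)\to\lambda\bar\sigma_j$.

Finally, fix $\varepsilon$ and let $t\to\infty$. By the Krein–Rutman theorem, $\pi_{\varepsilon,t}$ converges to the normalized principal eigenfunction $e_\varepsilon$, whose eigenvalue we call $\lambda_\varepsilon$. So every limit of $e_\varepsilon$ as $\varepsilon\to0$ has the form $\sigma[\alpha]\in\mathcal S$.

Along the corresponding subsequence, (18) gives $e^{\lambda_\varepsilon s}e_\varepsilon\to e^{\lambda s}\sigma[R_s\alpha]$ for all $s\ge0$. By injectivity of $\sigma[\cdot]$, the measure $R_s\alpha$ is a multiple of $\alpha$. Translation preserves mass, so $R_s\alpha=\alpha$ and $\lambda_\varepsilon\to\lambda$. Therefore $e_\varepsilon\to\bar\sigma_j$. For small $\varepsilon$ the positive steady state of (3) is $\lambda_\varepsilon e_\varepsilon$, and it converges to $\lambda\bar\sigma_j$. ∎
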